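\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\m}{\Lambda}
\newcommand{\s}{\hfill\blacksquare}
\newcommand{\Eev}{\operatorname{E}^{\operatorname{ev}}}
\newcommand{\Eod}{\operatorname{E}^{\operatorname{odd}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Diagonal modules over $d$-Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases.} $d$-Koszul algebra, generalized
$d$-Koszul module, diagonal module, linear resolution.}

\begin{abstract}
Diagonal modules over a $d$-Koszul algebra $\m$ give a short proof of the
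theorem of Bian, Ye and Zhang that the even Ext-module of a generalized
$d$-Koszul module is Koszul over $\Eev(\m)$. The proof exhibits the linear
resolution, and applies to the odd Ext-module as well.
\end{abstract}

\maketitle

\section*{\bf Introduction}

The $d$-Koszul algebras, where $d\ge 2$, are the analogues of the Koszul
algebras for relations of degree $d$. They go back to R. Berger \cite{B}, and
in the nonlocal setting to E. L. Green, E. N. Marcos, R. Mart\'inez-Villa and
P. Zhang \cite{GMMZ}.

\vskip5pt

By Theorem 6.1 of \cite{GMMZ}, a $d$-Koszul algebra $\m$ has a Koszul even
Ext-algebra $\Eev(\m)$, over which the even Ext-module of any $d$-Koszul
module is Koszul. The same paper asked about the odd Ext-module. After a
partial answer by Marcos and Mart\'inez-Villa \cite{MM}, the question was
settled by N. Bian, Y. Ye and P. Zhang \cite{BYZ}, who defined generalized
$d$-Koszul modules and deduced the answer from the following result.

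\vskip5pt

\noindent {\bf Main Theorem} (\cite{BYZ}){\bf .} {\it If $M$ is a generalized
$d$-Koszul module over a $d$-Koszul algebra $\m$, then the algebra $\Eev(\m)$
and the $\Eev(\m)$-module $\Eev(M)$ are Koszul.}

\vskip5pt

The only earlier proof known to us is the one in \cite{BYZ}. It characterizes
generalized $d$-Koszul modules by their Ext-groups, shows that their radical
powers are generalized $d$-Koszul up to shifts, proves a criterion for
Koszulity in terms of two short exact sequences, and constructs these
sequences. It also relies on Theorem 6.1 and Lemma 3.2 of \cite{GMMZ}, and on
Proposition 2.14.2 of \cite{BGS}.

\vskip5pt

The proof given here consists of one vanishing lemma and one short exact
sequence, and assumes only basic homological algebra. We impose conditions on
Ext only in the internal degrees divisible by $d$, and call the resulting
modules {\it diagonal}. Unlike the generalized $d$-Koszul modules, they are
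closed under
$$N\longmapsto \Omega(N_{\ge d-1})[-d],$$
and iterating this operation writes down a linear resolution of $\Eev(M)$. The
Koszulity of $\Eev(\m)$ is the special case $M=\m$. The same construction gives
the following statement, obtained in \cite{BYZ} for $d$-Koszul modules.

\vskip5pt

\noindent {\bf Corollary.} {\it If $M$ is a generalized $d$-Koszul module over
a $d$-Koszul algebra $\m$, then the $\Eev(\m)$-module $\Eod(M)$ is Koszul.}

\vskip5pt

Two ideas are borrowed. The plan of recognizing the syzygy of an Ext-module as
another Ext-module, and then iterating, is the classical one: see \cite{GM} for
Koszul modules, \cite{GMMZ} for $d$-Koszul modules, and Section 4 of \cite{LHL}
for piecewise-Koszul modules. The extraction of the internal degree $nd$, and
the observation that $JM$ may there be replaced by $J^{d-1}M$ (with $J$ the
graded radical), come from Section 3.2 and Theorem 2.6$(ii)$ of \cite{BYZ}. Our
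contribution is the larger class of modules, on which the classical iteration
works directly.

\section{\bf Preliminaries}

This section collects the definitions, which agree with those of \cite{BYZ},
and the formal properties of Ext that we need.

\subsection{} Let $k$ be a field and $\m=\bigoplus_{i\ge 0}\m_i$ a
{\it standardly graded} $k$-algebra: $\m_0$ is a finite product of copies of
$k$, each $\m_i$ is finite-dimensional, and $\m_i\m_j=\m_{i+j}$. Put
$J=\bigoplus_{i\ge 1}\m_i$, and regard $\m_0=\m/J$ as a $\m$-module. We write
$\Gr(\m)$ for the category of graded left $\m$-modules with maps of degree $0$,
and set $\Ext^i=0$ for $i<0$.

All graded $\m$-modules considered below are bounded below and have
finite-dimensional components. For such a module $X$, put $X[a]_j=X_{j-a}$ and
$X_{\ge a}=\bigoplus_{j\ge a}X_j$. If $X=X_{\ge a}$, we say that $X$ is
{\it supported above degree $a$}.

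Choose a graded $\m_0$-complement $V$ of $JX$ in $X$. The multiplication map
$P=\m\otimes_{\m_0}V\to X$ is the graded projective cover of $X$, and its
kernel $\Omega X$ lies in $JP$. Thus, if $X$ is supported above degree $a$,
then so is $P$, and $\Omega X$ is supported above degree $a+1$.

Let $\mathbf Q^\bullet$ be any graded projective resolution of $X$. If $Q^i$ is
generated in degrees in a set $I$, then $\Hom_{\Gr(\m)}(Q^i,\m_0[j])=0$ for
$j\notin I$, and so
\begin{equation}\label{degrees}
\Ext^i_{\Gr(\m)}(X,\m_0[j])=0, \quad \forall\ j\notin I.
\end{equation}
If all the $Q^i$ are finitely generated, then there is a decomposition
\begin{equation}\label{decomp}
\Ext^i_\m(X,\m_0)=\bigoplus_{j\in\mathbb Z}\Ext^i_{\Gr(\m)}(X,\m_0[j]),
\end{equation}
which is compatible with Yoneda products.

\subsection{} Fix $d\ge 2$. For every $n\in\mathbb Z$, negative values
included, put
\begin{align*}
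\delta(2n)&=nd, & \delta(2n+1)&=nd+1,\\
\Delta(2n)&=\{nd\}, & \Delta(2n+1)&=\{nd+1,\dots,nd+d-1\}.
\end{align*}

\begin{definition}[\cite{GMMZ}, \cite{BYZ}]
A graded $\m$-module is {\it $d$-Koszul} (resp.\ {\it generalized $d$-Koszul})
if it has a resolution by finitely generated graded projective modules $Q^i$,
$i\ge 0$, with $Q^i$ generated in degree $\delta(i)$ (resp.\ in degrees in
$\Delta(i)$). The algebra $\m$ is {\it $d$-Koszul} if the module $\m_0$ is.
\end{definition}

A graded projective resolution is {\it linear} if its $i$-th term is generated
in degree $i$ for all $i$. As in \cite{BGS}, a module with a linear resolution
is called {\it Koszul}, and a positively graded algebra $A$ with $A_0$
semisimple is {\it Koszul} if $A/A_{\ge 1}$ is a Koszul module.

The {\it even} and {\it odd Ext-modules} of $M$ have the components
$$\Eev(M)_n=\Ext^{2n}_\m(M,\m_0),\qquad \Eod(M)_n=\Ext^{2n+1}_\m(M,\m_0).$$
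Under the Yoneda product they are graded left modules over the {\it even
Ext-algebra} $A$, where $A_n=\Ext^{2n}_\m(\m_0,\m_0)$. Following custom, the
symbol $\Eev(\m)$ is reserved for this algebra.

\subsection{} {\it From now on $\m$ is $d$-Koszul and $A=\Eev(\m)$.} For a
graded $\m$-module $X$ and $t\in\mathbb Z$, put
$$\HH^t(X):=\bigoplus_{n\in\mathbb Z}\Ext^{2n+t}_{\Gr(\m)}(X,\m_0[nd]),$$
with the $n$-th summand in degree $n$. By \eqref{degrees} and \eqref{decomp} we
have $A=\HH^0(\m_0)$, so the Yoneda product makes each $\HH^t(X)$ a graded left
$A$-module. Reindexing the sum gives
\begin{equation}\label{shift}
\HH^t(X[-d])[1]=\HH^{t-2}(X).
\end{equation}

An exact sequence $0\to X\to Y\to Z\to 0$ in $\Gr(\m)$ yields a long exact
sequence
\begin{equation}\label{les}
\cdots\to \HH^t(Z)\to \HH^t(Y)\to \HH^t(X)\to \HH^{t+1}(Z)\to\cdots.
\end{equation}
It lies in $\Gr(A)$, since its maps are Yoneda products on the right, while $A$
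acts on the left.

Apply this to $0\to\Omega X\to P\to X\to 0$. As $P$ is projective and every map
$P\to\m_0[j]$ kills $\Omega X\subseteq JP$, the connecting map
$\Ext^i_{\Gr(\m)}(\Omega X,\m_0[j])\to\Ext^{i+1}_{\Gr(\m)}(X,\m_0[j])$ is
bijective for $i\ne -1$. For $i=-1$ its source is zero. Hence
\begin{equation}\label{syz}
\HH^t(\Omega X)\to \HH^{t+1}(X)\ \ \mbox{is injective for all $t$, and
bijective for even $t$.}
\end{equation}

\section{\bf Diagonal modules}

\subsection{} We keep only that part of the generalized $d$-Koszul condition
on Ext which the functors $\HH^t$ detect.

\begin{definition}
A graded $\m$-module $N$ is {\it diagonal} if it is supported above degree $0$
and $\HH^t(N)=0$ for all $t\ne 0$.
\end{definition}

\begin{example}\label{gdk}
A generalized $d$-Koszul module $M$ is diagonal, and $\HH^0(M)=\Eev(M)$.
Indeed, $M$ is generated in degree $0$. Since $nd\in\Delta(i)$ only for $i=2n$,
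\eqref{degrees} gives $\HH^t(M)=0$ for $t\ne 0$. Since $\Delta(2n)=\{nd\}$,
\eqref{degrees} and \eqref{decomp} give $\HH^0(M)=\Eev(M)$.
\end{example}

\subsection{} The vanishing of $\HH^t(X)$ can be forced by a single component
of $X$.

\begin{lemma}\label{vanishing}
Let $X$ be a graded $\m$-module and $t\in\mathbb Z$. If $X_{-\delta(t)}=0$,
then $\HH^t(X)=0$.
\end{lemma}

\noindent{\bf Proof.} \ Fix $n$ with $i:=2n+t\ge 0$, and note that
$\delta(i)=nd+\delta(t)$. Being bounded below, $X$ has a finite filtration
whose factors are $X_{\ge nd+1}$ and layers $X_{\ge a}/X_{\ge a+1}$. It is
enough to see that the half exact functor $\Ext^i_{\Gr(\m)}(-,\m_0[nd])$ kills
each factor.

It kills $X_{\ge nd+1}$ by \eqref{degrees}, because this module has a
projective resolution supported above degree $nd+1$. The layer in degree $a$ is
a summand of a finite direct sum of copies of $\m_0[a]$. As $\m$ is $d$-Koszul,
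\eqref{degrees} shows that this layer is killed unless $a+\delta(i)=nd$, that
is, unless $a=-\delta(t)$. In that case the layer is zero by assumption. $\s$

\vskip5pt

The degree $-\delta(t)$ is strictly decreasing in $t$, with the following
values near $t=0$:
$$\begin{array}{c|ccccccc}
t & \cdots & 2 & 1 & 0 & -1 & -2 & \cdots\\ \hline
-\delta(t) & \cdots & -d & -1 & 0 & d-1 & d & \cdots
\end{array}$$

\subsection{} For a diagonal module $N$, put
$$\overline N:=N/N_{\ge 1},\qquad N':=\Omega(N_{\ge d-1})[-d].$$

\begin{theorem}\label{step}
If $N$ is diagonal, then so is $N'$, and there is an exact sequence in $\Gr(A)$
$$0\to \HH^0(N')[1]\to \HH^0(\overline N)\to \HH^0(N)\to 0.$$
\end{theorem}

\noindent{\bf Proof.} \ Put $W=N_{\ge d-1}$. Then $N/W$ lives in degrees
$0,\dots,d-2$, and $W$ in positive degrees. So Lemma \ref{vanishing} gives
$$\HH^t(N/W)=0\ \ \mbox{for}\ t\ne 0,\qquad \HH^t(W)=0\ \ \mbox{for}\ t\ge 0.$$
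Consider the long exact sequence \eqref{les} of $0\to W\to N\to N/W\to 0$. For
$t\le -2$, the term $\HH^t(W)$ lies between $\HH^t(N)=0$ and
$\HH^{t+1}(N/W)=0$. Thus $\HH^t(W)=0$ for all $t\ne -1$, and what remains of
the long exact sequence is
\begin{equation}\label{short}
0\to \HH^{-1}(W)\to \HH^0(N/W)\to \HH^0(N)\to 0.
\end{equation}

Since $\Omega W$ is supported above degree $d$, the module $N'$ is supported
above degree $0$. By \eqref{shift} and \eqref{syz} there are injections
$$\HH^t(N')[1]=\HH^{t-2}(\Omega W)\hookrightarrow \HH^{t-1}(W),$$
and the one for $t=0$ is bijective. Hence $N'$ is diagonal, and the first term
of \eqref{short} is $\HH^0(N')[1]$.

Finally, the kernel of $N/W\to\overline N$ lives in degrees strictly between
$0$ and $d-1$, so every $\HH^t$ kills it, by Lemma \ref{vanishing}. Hence the
middle term of \eqref{short} is $\HH^0(\overline N)$. $\s$

\begin{remark}
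The operation $N\mapsto N'$ does not preserve generalized $d$-Koszul modules,
which is the reason for enlarging the class. Take $d=3$ and
$\m=k\langle x,y\rangle/(x^3)$. Here $J=\m x\oplus\m y$, and the left
annihilators of $x$, $x^2$, $y$ are $\m x^2$, $\m x$, $0$, so $\m$ is
$3$-Koszul. For the free module $N=\m$ we have
$N_{\ge 2}=\m x^2\oplus\m xy\oplus\m yx\oplus\m y^2$. Thus
$N'\cong(\m x\oplus\m x^2)[-1]$, which is not generated in degree $0$.
\end{remark}

\section{\bf Proofs of Main Theorem and Corollary}

\subsection{\bf Proof of Main Theorem} \ Let $N$ be a diagonal module. Put
$N^{(0)}=N$ and $N^{(p+1)}=(N^{(p)})'$. By Theorem \ref{step} all the $N^{(p)}$
are diagonal, and their short exact sequences splice into an exact sequence
\begin{equation}\label{resolution}
\cdots\to \HH^0(\overline{N^{(2)}})[2]\to \HH^0(\overline{N^{(1)}})[1]\to
\HH^0(\overline{N^{(0)}})\to \HH^0(N)\to 0.
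\end{equation}
Each $\overline{N^{(p)}}$ is a summand of a finite direct sum of copies of
$\m_0$. So $\HH^0(\overline{N^{(p)}})[p]$ is a summand of a finite direct sum
of copies of $A[p]$. Therefore \eqref{resolution} is a linear resolution of
$\HH^0(N)$ by finitely generated projective $A$-modules.

By Example \ref{gdk} we may take $N=M$, and obtain a linear resolution of
$\Eev(M)$.

We may also take the free module $N=\m$. Then $\HH^0(N)$ is concentrated in
degree $0$, and the map $A=\HH^0(\m_0)\to\HH^0(N)$ induced by $\m\to\m_0$ is
bijective in that degree. So \eqref{resolution} is a linear resolution of
$A/A_{\ge 1}$. Since $A_0\cong\m_0$ is semisimple, $A$ is a Koszul algebra.
$\s$

\subsection{\bf Proof of Corollary} \ By \eqref{degrees} and \eqref{decomp},
there is a decomposition of graded $A$-modules
$$\Eod(M)=\bigoplus_{s=1}^{d-1}\ \bigoplus_{n\ge 0}
\Ext^{2n+1}_{\Gr(\m)}(M,\m_0[nd+s])=\bigoplus_{s=1}^{d-1}\HH^1(M[-s]).$$
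Fix $s$ with $1\le s\le d-1$, and put $X=M[-s]$ and $Y=X_{\ge -1}$. Since
$nd+s\in\Delta(i)$ only for $i=2n+1$, we have $\HH^t(X)=0$ for $t\ne 1$. The
module $X/Y$ lives in degrees strictly between $-d$ and $-1$, so Lemma
\ref{vanishing} and \eqref{les} give $\HH^t(X)\cong\HH^t(Y)$ for all $t$.

Now $\Omega Y$ is supported above degree $0$. By \eqref{syz} it is diagonal,
and $\HH^0(\Omega Y)\cong\HH^1(Y)\cong\HH^1(M[-s])$. Thus \eqref{resolution},
with $N=\Omega Y$, is a linear resolution of $\HH^1(M[-s])$. The direct sum of
these resolutions over $s$ is a linear resolution of $\Eod(M)$. $\s$

\end{document}
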